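\documentclass[12pt]{amsart}

\usepackage{amssymb}

\title[Weakly Closed Unipotent Subgroups]
{Weakly Closed Unipotent Subgroups\\ over Arbitrary Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Symd}{Symd}
\newcommand\SL{\mathrm{SL}}
\newcommand\FF{\mathbb F}
\newcommand\bG{\mathbf G}
\newcommand\bS{\mathbf S}
\newcommand\bT{\mathbf T}
\newcommand\bU{\mathbf U}
\newcommand\bZ{\mathbf Z}
\newcommand\fg{\mathfrak g}
\newcommand\fs{\mathfrak s}
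\newcommand\fz{\mathfrak z}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}

\begin{document}

\begin{abstract}
We determine the weakly closed unipotent subgroups of the isotropic absolutely simple groups over all fields, and of the Suzuki and Ree groups over perfect fields. This includes every finite group of Lie type, and removes the restrictions on the field and on the type from theorems of Guralnick and R\"ohrle. As a consequence we find exactly when all such subgroups are unipotent radicals of parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $U$ be a subgroup of a group $G$. A subgroup $X\le U$ is \emph{weakly closed} in $U$ if $X^g\le U$ implies $X^g=X$ for every $g\in G$. We consider the case where $G$ is of Lie type and $U$ is the unipotent radical of a minimal parabolic subgroup. The standard examples are the unipotent radicals of the parabolic subgroups containing $U$, see \cite[I.2.5]{AS}, \cite[Lem.\ 4.2]{Grodal}.

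Guralnick and R\"ohrle \cite[Thm.\ 2.3]{GR} proved that a split Chevalley group has no other weakly closed subgroups in $U$, under a hypothesis $(\dag)$ on the field. In rank at least $2$ this hypothesis excludes $\FF_2$. It also excludes $\FF_3$ for most types, $\FF_4$ for $A_2$, and imperfect fields of characteristic $2$ for $C_n$. They obtained the same conclusion for ${}^2A_{2n+1}(q)$, ${}^2D_n(q)$, ${}^3D_4(q)$ and ${}^2E_6(q)$ with $q>5$ \cite[Thm.\ 3.9]{GR}. For groups over $\FF_2$, odd-dimensional unitary groups, and Suzuki and Ree groups they gave or indicated further examples, without a classification.

In this paper we classify the weakly closed subgroups of $U$ in all of these groups, and in all isotropic absolutely simple groups over infinite fields. Let $\cE$ be the following list of groups:
\begin{itemize}
\item the split groups of rank at least $2$ over $\FF_2$;
\item ${}^2A_5(2)$, ${}^2D_n(2)$ for $n\ge4$, ${}^2E_6(2)$, ${}^2F_4(2)$;
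\item $A_3(3)$, $B_3(3)$, $B_4(3)$, $D_n(3)$ for $n\ge 4$, $G_2(3)$, $A_2(4)$.
\end{itemize}
For $G\notin\cE$ we show that a weakly closed subgroup is determined by its intersections with the simple root subgroups. These can be prescribed independently, subject only to being normal in the root subgroups and invariant under the Cartan subgroup (Theorem \ref{t:main}). The possible intersections are listed in Proposition \ref{p:root}. For $G\in\cE$ the classification is given in Theorem \ref{t:small} and Proposition \ref{p:three}. Here most weakly closed subgroups are parametrized by subspaces of vector spaces which are read off from the Dynkin diagram. There are further families in $D_n(2)$, $E_n(2)$ and $F_4(2)$, and three groups of rank $2$ need separate treatment. Corollary \ref{c:exact} gives the exact range of validity of the conclusion of \cite{GR}. Even for split groups it is larger than $(\dag)$.

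The proofs in \cite{GR} rest on results of Seitz and others, by which a subgroup of $U$ normalized by the torus is a product of root subgroups. We work instead with the image of the subgroup in the product of the simple root subgroups, which requires much less of the torus.

\smallskip

Throughout, $k$ is a field of characteristic $p\ge0$, and $G$ is the group generated by the root subgroups in one of the following:
\begin{itemize}
\item[(a)] $\bG(k)$, where $\bG$ is an isotropic absolutely almost simple $k$-group;
\item[(b)] a group ${}^2B_2(k)$, ${}^2G_2(k)$ or ${}^2F_4(k)$, where $k$ is perfect and has an automorphism $\sigma$ whose square is the Frobenius map.
\end{itemize}
The centre plays no role, so we take $\bG$ simply connected. Note that $G_2(2)$ and ${}^2F_4(2)$, for instance, are the full groups and not their derived subgroups.

Let $\Psi$ be the set of indivisible relative roots, $\Pi$ a base, numbered as in Bourbaki, and $W$ the Weyl group. The root subgroup $U_\alpha$ contains $U_{2\alpha}$ if $2\alpha$ is a root. The minimal parabolic subgroup is $B=HU$, where $U$ is generated by the positive root subgroups and $H$ is the intersection of the normalizers in $G$ of all root subgroups. For $J\subseteq\Pi$ we have the standard parabolic subgroup $P_J=L_JQ_J$, with unipotent radical $Q_J$, standard Levi complement $L_J$ and Weyl group $W_J$. We always write $K=\Pi\setminus J$. For $\alpha\in\Pi$ let $\pi_\alpha\colon U\to U_\alpha$ be the projection with kernel $Q_{\{\alpha\}}$, and put
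\[
\pi=(\pi_\alpha)\colon U\longrightarrow\prod_{\alpha\in\Pi}U_\alpha .
\]
``Weakly closed'' always means weakly closed in $U$. For the structure of these groups we refer to \cite{BT}, \cite{Carter}, \cite{Steinberg} and \cite{TW}.

\section{A Criterion for Weak Closure}

The first lemma combines the arguments used for \cite[Lem.\ 2.1, Thm.\ 2.3]{GR}, in a form that needs no assumption on $X$ or $k$.

\begin{lemma}\label{l:crit}
Let $X\le U$ and $J=\{\alpha\in\Pi\mid\pi_\alpha(X)=1\}$. Then $X$ is weakly closed if and only if $P_J$ normalizes $X$. In that case $N_G(X)=P_J$ and $X\le Q_J$.
\end{lemma}

\begin{proof}
Let $X$ be weakly closed. Then $B$ normalizes $X$. For $\alpha\in J$ all $P_{\{\alpha\}}$-conjugates of $X$ lie in $Q_{\{\alpha\}}\le U$, so $P_{\{\alpha\}}$ normalizes $X$. Hence so does $P_J$.

Conversely, suppose that $P_J$ normalizes $X$ and that $X^g\le U$. Write $g\in P_JwB$ with $w$ of minimal length in $W_Jw$. Then $X$ lies in $U\cap wUw^{-1}$, which is generated by the $U_\gamma$ with $\gamma>0$ and $w^{-1}\gamma>0$. If $w\neq1$, then $w^{-1}\alpha<0$ for some $\alpha\in K$, and so $\pi_\alpha(X)=1$, which is absurd. Thus $g\in P_J$. Finally, $X\le U\cap U^{w_J}=Q_J$, where $w_J$ is the longest element of $W_J$.
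\end{proof}

The next statement is known. It is equivalent to the connectedness of the set of chambers opposite a given chamber in the building of $G$. See \cite[Ch.\ II, Prop.\ 7]{Abramenko} for rank $2$ and \cite[Thm.\ 1.5]{MR} for the reduction to that case.

\begin{lemma}\label{l:gen}
If no Levi subgroup of rank $2$ is of type $B_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$, then $U$ is generated by the simple root subgroups. Consequently $Q_J$ is the normal closure in $U$ of the $U_\alpha$ with $\alpha\in K$.
\end{lemma}

\begin{lemma}\label{l:nak}
Let $\Lambda_\alpha\trianglelefteq U_\alpha$ for $\alpha\in\Pi$, and let $Y$ be the normal closure of these subgroups in $U$. If $X\le Y$ is normal in $U$ and $\pi(X)=\prod\Lambda_\alpha$, then $X=Y$.
\end{lemma}

\begin{proof}
Multiplication maps $\prod\Lambda_\alpha/[\Lambda_\alpha,U_\alpha]$ onto $Y/[Y,U]$, and $\pi$ induces an inverse to this map. So $Y=X[Y,U]$. As $U$ is nilpotent, $Y=X$.
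\end{proof}

\section{Invariant Subgroups of Root Subgroups}

For $\alpha\in\Pi$ let $\cL_\alpha$ be the set of $H$-invariant normal subgroups of $U_\alpha$. If $X$ is weakly closed, then $\pi_\alpha(X)\in\cL_\alpha$. In this section we determine $\cL_\alpha$. A related result is the theorem of Segev and Weiss \cite{SW} that the Hua subgroup of a special Moufang set acts irreducibly on the root group, unless the latter is an elementary abelian $2$-group. Most of our work concerns characteristic $2$.

Until Proposition \ref{p:root} we assume that $G$ is as in (a) and that $k$ is infinite. Let $\bS$ be the maximal split torus, $\bZ$ its centralizer, and $\fz=\Lie\bZ$. Then $H=G\cap\bZ(k)$. The group $G$ is Zariski dense in $\bG$ and meets the big cell $\bU^-\bZ\bU$ in $U^-HU$, so $H$ is dense in $\bZ$. By \cite[Thm.\ 7.2]{BT}, $H$ contains $a^\vee(k^\times)$ for each non-multipliable relative root $a$. Let $\fg_a$ be the $a$-weight space in the Lie algebra of $\bG$ over $k$. We identify $U_\alpha/U_{2\alpha}$ with $\fg_\alpha$ and $U_{2\alpha}$ with $\fg_{2\alpha}$; commutators then become Lie brackets. Since $H$ induces all non-zero squares as scalars on $\fg_a$, every $H$-invariant subgroup of $\fg_a$ is a vector space over $k_0$, where $k_0=k^2$ if $p=2$ and $k_0=k$ otherwise.

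Absolute roots are taken with respect to a maximal $k$-torus $\bT\le\bZ$, over a separable closure $k_s$. We regard $A_1$ and $B_2$ as $C_1$ and $C_2$, the roots of $C_1$ being long. In types $B_n$, $C_n$, $F_4$ let $\fs_a\subseteq\fg_a$ be the subspace which over $k_s$ is the sum of the short root spaces. We need the following facts from the tables in \cite{TitsClass}.

Isotropic groups of type $G_2$ are split. Suppose that $\bG$ is of type $C_n$, or is non-split of type $B_n$ or $F_4$. Let $\alpha_*\in\Pi$ correspond to the last circled node of the index, and put $a_*=2\alpha_*$ if this is a root and $a_*=\alpha_*$ otherwise. Among the spaces $\fg_\alpha,\fg_{2\alpha}$ with $\alpha\in\Pi$, only $\fg_{a_*}$ can involve two root lengths, and it does so exactly when $\bG$ is non-split. In type $C_n$ the other spaces involve only short roots. In types $B_n$ and $F_4$ the space $\fs_{a_*}$ is a line. In type $B_n$ the relative root system is reduced. In type $F_4$ only the fourth node is circled, $a_*=2\alpha_*$, and $\fg_{\alpha_*}$ involves only short roots.

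Let $p=2$ and let $\bG$ be of type $C_n$. Then $\bG$ is the isometry group of an alternating hermitian form over a central division algebra $\Delta$ with an involution $x\mapsto\bar x$ of the first kind, cf.\ \cite[\S4]{KMRT}. We have
\begin{align*}
\fg_{a_*}&=\Sym(\Delta)=\{x\in\Delta\mid\bar x=x\},\\
\fs_{a_*}&=\Symd(\Delta)=\{x+\bar x\mid x\in\Delta\},
\end{align*}
and $\bZ$ acts through a quotient $\mathrm{GL}_1(\Delta)$ by $x\mapsto dx\bar d$. Following Bak \cite{Bak}, a \emph{form parameter} is an additive group $\Lambda$ between $\Symd(\Delta)$ and $\Sym(\Delta)$ with $d\Lambda\bar d\subseteq\Lambda$ for all $d\in\Delta$. In the split case the form parameters are the $k^2$-subspaces of $k$.

\begin{lemma}\label{l:sub}
Let $a\in\{\alpha,2\alpha\}$ be a relative root, where $\alpha\in\Pi$. The $\bZ$-module $\fg_a$ is irreducible over $k$, unless $p=2$ and it involves two root lengths. In that case $\fs_a$ is its only proper non-zero submodule. If $a=2\alpha$, then $[\fg_\alpha,\fg_\alpha]$ is $\fg_a$ in the first case and $\fs_a$ in the second.
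\end{lemma}

\begin{proof}
This follows from \cite{ABS} by descent. The \emph{shape} of an absolute root is its list of coefficients at the circled nodes. The Galois group is transitive on the shapes in $\fg_a$. This is clear for $a=\alpha$. For $a=2\alpha$ they are the shapes of the highest roots of the components of the Levi subgroup of $\alpha$ which contain a circled node, and these components are permuted transitively. By \cite[Lem.\ 1]{ABS} the Weyl group of $\bZ$ is transitive on the roots of a given shape and length. Since a submodule becomes a sum of root spaces over $k_s$, this settles the case of one root length.

If both lengths occur, then some long root and some short root of the shape differ by a root of $\bZ$. The structure constant leading from the long root to the short one is $\pm1$, and that in the other direction is $\pm2$. For $p=2$ the short root spaces span a submodule. This gives the first two assertions. For the last, every root in $\fg_{2\alpha}$ is a sum of two roots in $\fg_\alpha$. The structure constant vanishes in $k$ exactly when $p=2$ and two short roots add up to a long one.
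\end{proof}

\begin{lemma}\label{l:curve}
For each $z\in\fz$ there is a rational map $h\colon\mathbb A^1\dashrightarrow\bZ$ over $k$, defined at $0$, such that $h(0)=1$, $h'(0)=z$, and $h(t)\in H$ for all but finitely many $t\in k$.
\end{lemma}

\begin{proof}
Consider the rational maps $c\colon\mathbb A^1\dashrightarrow\bG$ over $k$ with $c(0)=1$ and $c(t)\in G$ for almost all $t\in k$. They can be multiplied, rescaled in $t$, and conjugated by $G$. So the vectors $c'(0)$ form a $G$-invariant $k$-subspace of $\Lie\bG$, which is a $\bG$-submodule by density. It contains $\Lie\bU$, since $\bU$ is an affine space over $k$. Over $k_s$ it therefore contains a long root vector, and hence all root vectors and the differentials of all coroots. As $\bG$ is simply connected, it equals $\Lie\bG$. Now choose $c$ with $c'(0)=z$, and let $h$ be its $\bZ$-component in the big cell.
\end{proof}

\begin{prop}\label{p:root}
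Let $G$ be any group as in {\rm(a)} or {\rm(b)}, and let $\alpha\in\Pi$. Then $\cL_\alpha$ consists of $1$, $U_\alpha$ and the following subgroups.
\begin{enumerate}
\item If $2\alpha$ is a root in case {\rm(a)}: the group $U_{2\alpha}$. For $G={}^2A_2(2)$, also the three cyclic subgroups of order $4$.
\item If $U_\alpha$ is of type ${}^2B_2$: the subgroup of elements of order at most $2$.
\item If $G={}^2G_2(k)$: the two middle terms of the standard central series of $U$, whose three factors are isomorphic to $k$. For $k=\FF_3$, also the cyclic group $U\cap G'$ of order $9$.
\item If $p=2$, $\bG$ is non-split of type $B_n$ $(n\ge3)$ or $F_4$, and $\alpha=\alpha_*$: the line $\fs_{a_*}$.
\item If $p=2$, $\bG$ is of type $C_n$ $(n\geq1)$, and $\alpha=\alpha_*$: the form parameters in $\fg_{a_*}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case {\rm(a)} with $k=\FF_q$.} Here $\bG$ is quasi-split, and (4) and (5) contribute nothing. If $2\alpha$ is not a root, then $U_\alpha$ is the additive group of a finite field on which $H$ induces all non-zero squares, so it is irreducible. Otherwise $G={}^2A_{2n}(q)$, and $U_{2\alpha}=U_\alpha'$ is irreducible. On $U_\alpha/U_{2\alpha}\cong\FF_{q^2}$ the group $H$ induces all non-zero scalars if $n>1$, and a subgroup of index $\gcd(3,q+1)$ if $n=1$. So this quotient is irreducible unless $(n,q)=(1,2)$. In that case $U$ is a quaternion group centralized by $H$.

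\emph{Case {\rm(b)}.} Root subgroups of type $A_1$ are irreducible, since $k$ is perfect. The full diagonal group acts on the successive factors by the scalars $t$, $t^{\sigma+1}$ in type ${}^2B_2$, and by $t$, $t^{\sigma+1}$, $t^{\sigma+2}$ in type ${}^2G_2$, with $t\in k^\times$ arbitrary. The group $H$ contains the squares of all diagonal elements. Now $(\sigma+1)(\sigma-1)=p-1$, and $(2+\sigma)(2-\sigma)=1$ if $p=3$. So $H$ induces all non-zero fourth powers on each factor.

These span $k$ additively. This is clear if $p=2$ or $k$ is finite, as every square is then a fourth power. Otherwise they span an infinite subfield, and varying $c$ over this subfield in $(x+c)^4$ shows that it contains every $x\in k$. Thus all factors are irreducible. In type ${}^2B_2$ an element outside the bottom factor has a non-trivial square in it. In type ${}^2G_2$ with $k\ne\FF_3$ the series is both the upper and the lower central series. This gives the result except for ${}^2G_2(3)\cong\mathrm{P\Gamma L}_2(8)$. There $U$ is a non-abelian group $9{:}3$, and $H$ acts on $U/U'$ with two distinct characters, which gives (3).

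\emph{Case {\rm(a)} with $k$ infinite.} First let $\Lambda$ be a non-zero $H$-invariant subgroup of $\fg_a$, where $a\in\{\alpha,2\alpha\}$. By density its span $k\Lambda$ is a $\bZ$-submodule. If $p\ne2$, then $\Lambda=k\Lambda=\fg_a$.

Let $p=2$, $v\in\Lambda$ and $z\in\fz$, and take $h$ as in Lemma \ref{l:curve}. For a suitable $d\in k[t]$ with $d(0)=1$, the expression
\[
d(t)^2\bigl(\Ad(h(t))v-v\bigr)
\]
is a polynomial in $t$ with linear coefficient $[z,v]$. It takes values in the $k^2$-space $\Lambda$ for infinitely many $t\in k^2$, so all its coefficients lie in $\Lambda$. Since $\fz$ is a $k$-space, we obtain $[\fz,k\Lambda]\subseteq\Lambda$. A root has non-zero differential on $\Lie\bT$ unless it is divisible by $2$ in the weight lattice, that is, unless it is a long root in type $C_n$. So $\Lambda=k\Lambda$, and Lemma \ref{l:sub} applies, unless $\bG$ is of type $C_n$ and $a=a_*$. In that case we still get $\Symd(\Delta)\subseteq\Lambda$. Then $\{d\in\Delta\mid d\Lambda\bar d\subseteq\Lambda\}$ is a subring containing $k$ and a Zariski dense subset, so it is $\Delta$. Thus $\Lambda$ is a form parameter.

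It remains to show that $\Lambda=U_\alpha$ if $2\alpha$ is a root and $\Lambda\in\cL_\alpha$ is not contained in the central subgroup $U_{2\alpha}$. By the above, $\Lambda$ maps onto $\fg_\alpha$, so it contains $[\fg_\alpha,\fg_\alpha]$. By Lemma \ref{l:sub} we may assume that $p=2$, that $\bG$ is of type $C_n$ or $F_4$, and that $\Lambda$ contains $\fs=\fs_{2\alpha}$. Modulo $\fs$ the absolute root subgroups in $\bU_\alpha$ commute. Grouping them by their restriction to $\bS$ gives a decomposition over $k$,
\[
U_\alpha/\fs=\fg_\alpha\times(\fg_{2\alpha}/\fs).
\]
This group is a $k$-space under $t*(v,w)=(tv,t^2w)$. For $t\neq0$ this is the action of $(2\alpha)^\vee(t)$, so $\Lambda/\fs$ is a subspace.

Let $g\in\Lambda$, and let $z$ and $h$ be as before. The curve $gh(t)g^{-1}h(t)^{-1}$ has almost all its values in $\Lambda$, and has tangent vector $\Ad(g)z-z$. Multiplying its image by a suitable $d(t)$ with $d(0)=1$, we get a polynomial curve $\sum_{i\ge1}(t^iv_i,t^iw_i)$ with almost all values in $\Lambda/\fs$. At $t=u^2$ its value is
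\[
\sum_{i\ge1}u^{2i}*(v_i,0)+\sum_{i\ge1}u^i*(0,w_i).
\]
Hence the coefficient $(0,w_1)$ of $u$ lies in $\Lambda/\fs$. So $\Lambda$ contains the $\fg_{2\alpha}$-components of all $\Ad(g)z$ with $z\in\fz$. These form a $k$-subspace $\mathfrak m_g$ of $\fg_{2\alpha}$ in the usual sense.

There are a root $r$ in $\fg_\alpha$ and a long root $s$ of $\bZ$ such that $s+2r$ is a long root. In type $C_n$ take $s=2e_n$ and a suitable $r=e_i-e_n$. In type $F_4$ take $s=\alpha_2$ and $r=\alpha_3+\alpha_4$. Choose $g\in\Lambda$ with non-zero $r$-coordinate $t_r$. Now $2r$ is not a root, and $r+r$ is its only expression as a sum of two short roots. So $\Ad(g)$ maps the root vector of $s$ to a vector with $(s+2r)$-coordinate $\pm t_r^2$, and $\mathfrak m_g\not\subseteq\fs$. The largest $k$-subspace of $\Lambda\cap\fg_{2\alpha}$ is thus a $\bZ$-submodule not contained in $\fs$. It equals $\fg_{2\alpha}$, and so $\Lambda=U_\alpha$.
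\end{proof}

\section{Weakly Closed Subgroups in the General Case}

Call two groups with $H$-action \emph{disjoint} if they have no non-trivial $H$-isomorphic sections. By Goursat's lemma, an $H$-invariant subgroup of a finite direct product of pairwise disjoint groups is the product of its projections.

\begin{lemma}\label{l:disjoint}
Let $G\ne{}^2F_4(2)$ and let $\alpha,\beta\in\Pi$ be distinct. Then $U_\alpha$ and $U_\beta$ are disjoint, except in the following cases, where they are isomorphic irreducible $H$-modules:
\begin{enumerate}
\item $|U_\alpha|=|U_\beta|=2$;
\item $G=A_2(4)$, ${}^2A_5(2)$ or ${}^2E_6(2)$, and $|U_\alpha|=|U_\beta|=4$;
\item $G=A_3(3)$, $B_3(3)$ or $B_4(3)$, and $\{\alpha,\beta\}=\{\alpha_1,\alpha_3\}$;
\item $G=D_n(3)$, and $\alpha,\beta$ are end nodes adjacent to the branch node.
\end{enumerate}
In case {\rm(a)} with $k$ infinite, the root subgroups of any two non-proportional roots are disjoint.
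\end{lemma}

\begin{proof}
We begin with the last assertion. Choose an integral combination $\lambda$ of coroots of non-multipliable roots with $\langle\alpha,\lambda\rangle=0\ne\langle\beta,\lambda\rangle$, and then $h=\lambda(t^2)\in H$ with $\beta(h)^2\ne1$. This element centralizes $U_\alpha$, and acts on $\fg_\beta$ and $\fg_{2\beta}$ by scalars in $k_0\setminus\{1\}$. So it centralizes no non-trivial $H$-section of $U_\beta$. Likewise, in ${}^2F_4(k)$ with $k\ne\FF_2$ some element of $H$ centralizes the simple root subgroup of type ${}^2B_2$ but not the other one, which is irreducible.

Let $G$ be split over $\FF_q$. The root subgroups are irreducible, and $U_\alpha\cong U_\beta$ means that $\alpha(h)=\beta(h)^\theta$ for all $h\in H$ and some field automorphism $\theta$. Assume this, with $q>2$. If $\alpha,\beta$ are adjacent, say $\langle\beta,\alpha^\vee\rangle=-1$ and $\langle\alpha,\beta^\vee\rangle=-m$, then $t^\theta=t^{-2}$ and $t^{2\theta}=t^{-m}$ for all $t\neq0$. So $q$ is even and $t^{4-m}=1$, whence $q=4$ and $m=1$. A third node adjacent to one of $\alpha,\beta$ would distinguish the two characters. So $G=A_2(4)$, where they do agree. If $\alpha,\beta$ are not adjacent, evaluation at $\alpha^\vee(t)$ gives $q=3$. The condition is then that $\langle\alpha-\beta,\gamma^\vee\rangle$ is even for all $\gamma\in\Pi$, and the Cartan matrices give (3) and (4).

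Next let $G$ be a finite Steinberg group with reduced relative root system. If $U_\alpha\cong U_\beta$, then $\alpha,\beta$ have the same length. The simple roots of this length form a chain, which defines a split group of type $A$. By the split case, either $|U_\alpha|=2$, or this group is $A_3(3)$ or $A_2(4)$ and $\alpha,\beta$ are the ends of the chain. In the latter cases the torus of the node adjoining the chain induces $\FF_q^\times$ on one end and centralizes the other. So $q=2$, which gives (2). Conversely, in (2) the group $H$ lies in the subgroup $A_2(4)$.

Finally, in ${}^2A_{2n}(q)$ the group $H$ consists of all $(t_1,\dots,t_n)$ with $t_i\in\FF_{q^2}^\times$. It acts on $U_{\alpha_i}$ by $t_i/t_{i+1}$ for $i<n$, and on $U_{\alpha_n}/U_{2\alpha_n}$ by $t_n\prod_j t_j^{1-q}$. These characters have distinct kernels. For the last two take $t_{n-1}=t_n$ primitive and the other entries $1$; the remaining pairs are immediate. The factor $U_{2\alpha_n}$ differs from all the others in its order.
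\end{proof}

Let $\Lambda=(\Lambda_\alpha)\in\prod_{\alpha\in\Pi}\cL_\alpha$ and $J=\{\alpha\mid\Lambda_\alpha=1\}$. For a root $\gamma\in\Psi$ of $Q_J$ put
\[
X_\gamma=\begin{cases}
w\Lambda_\alpha w^{-1}&\text{if $\gamma=w\alpha$ with $w\in W_J$ and $\alpha\in K$},\\
U_\gamma&\text{if }\gamma\notin W_JK.
\end{cases}
\]
This is well defined. Indeed, $\gamma$ determines $\alpha$, and the stabilizer of $\alpha$ in $W_J$ is generated by the simple reflections fixing $\alpha$, which have representatives centralizing $U_\alpha$. For $\gamma=w\alpha\in W_JK$, the $\gamma$-coordinate on $Q_J$ is a homomorphism, being conjugate to $\pi_\alpha$. Hence
\[
X(\Lambda)=\prod_\gamma X_\gamma
\]
is a subgroup of $Q_J$, independent of the order of the factors.

\begin{thm}\label{t:main}
Let $G\notin\cE$. Then $\Lambda\mapsto X(\Lambda)$ is a bijection from $\prod_{\alpha\in\Pi}\cL_\alpha$ onto the set of weakly closed subgroups of $U$. Its inverse is $X\mapsto(X\cap U_\alpha)_{\alpha\in\Pi}$.
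\end{thm}

\begin{proof}
Fix $\Lambda$, and let $J$ be as above. Conjugating by $W_J$, we see that $X(\Lambda)$ contains every normal subgroup $X\le Q_J$ of $P_J$ with $\pi_\alpha(X)=\Lambda_\alpha$ for all $\alpha$.

Let $Y_0$ and $Y_1$ be the normal closures of the $\Lambda_\alpha$ in $U$ and in $P_J$, respectively. We have $P_J=(U^-\cap L_J)W_JB$, and $U^-\cap L_J$ centralizes $U_\alpha$ for $\alpha\in K$. So $Y_1$ is generated by the $B$-conjugates of the $X_\gamma$ with $\gamma\in W_JK$. Therefore $\pi_\alpha(Y_1)=\Lambda_\alpha$ for all $\alpha$, and $Y_0\le Y_1\le X(\Lambda)$. We claim that
\begin{equation}\label{e:closure}
Y_0=X(\Lambda).
\end{equation}
Granting this, $X(\Lambda)=Y_1$ is weakly closed by Lemma \ref{l:crit}. Conversely, let $X$ be weakly closed and put $\Lambda_\alpha=\pi_\alpha(X)$. Then $X\le X(\Lambda)=Y_0$ by Lemma \ref{l:crit}, and $\pi(X)=\prod\Lambda_\alpha$ by Lemma \ref{l:disjoint}. So $X=X(\Lambda)$ by Lemma \ref{l:nak}.

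It remains to prove \eqref{e:closure}. If $\Lambda_\alpha=U_\alpha$ for all $\alpha\in K$, this is Lemma \ref{l:gen}. Otherwise, by Proposition \ref{p:root}, there is exactly one $\alpha\in K$ with $\Lambda_\alpha\ne U_\alpha$. Lemma \ref{l:gen} gives $Q_{J\cup\{\alpha\}}\le Y_0$, so we need only consider roots in the component of $J\cup\{\alpha\}$ containing $\alpha$. We may assume that it has rank $m\ge2$. Then either it has Coxeter type $B_m$, with $\alpha$ an end node on the double bond, or $G={}^2F_4(k)$.

In the first case the roots to be considered are, up to positive multiples, the $e_i$ and $e_i+e_j$, where $\alpha=e_m$ and $W_J\alpha=\{e_1,\dots,e_m\}$. Suppose that $X_{e_j}\le Y_0$ and $i<j$. The commutators $[x,y^{-1}]$ with $1\ne x\in U_{e_i-e_j}$ and $1\ne y\in X_{e_j}$ generate an $H$-invariant subgroup $C\le Y_0$ of $X_{e_i}\times U_{e_i+e_j}$. By \cite[(6.4)]{TW}, the first component of $[x,y^{-1}]$ is the conjugate of $y$ by a representative of $s_{e_i-e_j}$ depending only on $x$. The second is the conjugate of $x$ by a representative of $s_{e_j}$ depending only on $y$. So $C$ projects onto both factors. These are disjoint: for infinite $k$ use Lemma \ref{l:disjoint}, while for finite $k$ we have $G={}^2A_{2n}(q)$ and they are irreducible of orders $q$ and $q^2$. Hence $Y_0$ contains both. Starting with $j=m$, we obtain \eqref{e:closure}.

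Now let $G={}^2F_4(k)$ with $k\neq\FF_2$. We use Tits' relations \cite{TitsOct} in the form \cite[(16.9)]{TW}. The positive root subgroups are $U_1,\dots,U_8$, the simple ones being $U_1$ and $U_8$. For odd $i$ we have $U_i=\{x_i(t)\}$. For even $i$ we have $U_i=\{x_i(t)y_i(u)\}$, of type ${}^2B_2$, and $\Omega_i=\{x_i(t)\}$ is the subgroup in Proposition \ref{p:root}(2). Here $\Lambda=(1,\Omega_8)$, and $X(\Lambda)$ is the group $R$ in
\begin{equation}\label{e:RE}
R=\Omega_2U_3U_4U_5U_6U_7\Omega_8,\qquad E=U_3\Omega_4U_5\Omega_6U_7 .
\end{equation}
The relations give $[U_{i-1},U_{i+2}]=\Omega_i$ for $i=2,4,6$, and $[U_{i-1},U_{i+1}]=U_i$ for $i=3,5,7$. They also give $[U_1,U_i]\le\Omega_2E$ for $i\le7$, and
\[
[x_1(t),x_8(u)]\equiv y_4(t^\sigma u)\,y_6(tu)\pmod{\Omega_2E}.
\]
Thus $R$ is normal in $U$ and $\Omega_2E\le[R,U]$. As $\sigma\ne1$, the pairs $(t^\sigma u,tu)$ generate $k\oplus k$ additively. So $R=\Omega_8[R,U]$, and $R=Y_0$ by nilpotency.
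\end{proof}

\begin{ex}
The group ${}^2A_{2n}(q)$ with $(n,q)\ne(1,2)$ has exactly $3\cdot2^{n-1}$ weakly closed subgroups in $U$. They include those of \cite[Ex.\ 3.4, 3.6, 3.7]{GR}. The group ${}^2F_4(k)$ with $k\neq\FF_2$ has six. For $\mathrm{Sp}_{2n}(k)$ in characteristic $2$ there are $2^{n-1}$ for each $k^2$-subspace of $k$.
\end{ex}

\section{Weakly Closed Subgroups over Small Fields}

In this section $G\in\cE$, but $G$ is not $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$. All root subgroups are then irreducible $H$-modules. Fix $J\ne\Pi$ and write $P=LQ$ for $P_J=L_JQ_J$. Let $D$ be the intersection of the maximal proper $P$-invariant subgroups of $Q$. Thus $V=Q/D$ is the largest semisimple quotient of the $L$-module $Q/Q'$.

We first describe $V$ in terms of the diagram. For $\alpha\in K$ let $J_\alpha$ be the set of neighbours of $\alpha$ in $J$. If $G$ is $B_n(2)$, $C_n(2)$ or $F_4(2)$, let $\mu$ and $\nu$ be the short and the long node on the double bond, and consider the conditions
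\begin{itemize}
\item[(i)] $\mu,\nu\in K$;
\item[(ii)] one of $\mu,\nu$ lies in $K$, and the other is an isolated node of $J$.
\end{itemize}
If (i) or (ii) holds, put $I=K\cup\{\omega\}$ with a new symbol $\omega$. Let $U_\omega$ be a group of order $2$, and let $J_\omega$ be the set of nodes in $J\setminus\{\mu,\nu\}$ adjacent to $\mu$ or $\nu$. In all other cases put $I=K$. For $i,j\in I$ define
\[
i\sim j\quad\Longleftrightarrow\quad J_i=J_j\ \text{ and }\ U_i\cong U_j\text{ as $H$-modules}.
\]
Lemma \ref{l:disjoint} makes this relation explicit.

For $\alpha\in K$ put $R_\alpha=Q\cap L_{J\cup\{\alpha\}}$. There is an $L$-equivariant retraction $Q\to R_\alpha$ with kernel $Q_{J\cup\{\alpha\}}$. In split groups we write $x_\gamma=x_\gamma(1)$, and we denote roots of $F_4$ by their strings of coefficients. When $\mu,\nu$ are defined we put $y=x_{\mu+\nu}$. In the proofs below we use the isomorphism $B_n(2)\cong C_n(2)$ and the graph automorphism of $F_4(2)$ to arrange the following. If exactly one of $\mu,\nu$ lies in $K$, it is $\nu$. If both do, and exactly one of them has a neighbour in $J$, it is $\mu$.

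\begin{lemma}\label{l:head}
There is a decomposition $Q/Q'=\bigoplus_{i\in I}M_i$ of $L$-modules in which each $M_i$ has a simple head $V_i$. Thus $V=\bigoplus_{i\in I}V_i$. Moreover:
\begin{enumerate}
\item for $\alpha\in K$, the restriction of $\pi_\alpha$ to $Q$ factors through $V_\alpha$;
\item $V_i\cong V_j$ if and only if $i\sim j$, and $\End_L(V_i)$ is the field of order $|U_i|$;
\item $M_\omega$ is simple;
\item if $\alpha\in K$ is equivalent to another element of $I$, then $M_\alpha$ is simple, and $R_\alpha$ is abelian unless $(G,J,\alpha)=(B_3(3),\{\alpha_2\},\alpha_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{l:gen} applies unless $G$ is $B_n(2)$, $C_n(2)$ or $F_4(2)$. In these groups $U$ is generated by the simple root subgroups and $y$. Indeed, in $C_n(2)$ the short roots form a system $D_n$, whose base consists of the short simple roots and $\mu+\nu$. The long root elements then come from $[x_{e_i-e_n},x_{2e_n}]=x_{e_i+e_n}x_{2e_i}$. The case $B_n(2)$ follows. In $F_4(2)$ the long roots and the short roots form systems $D_4$, and each of their simple roots lies in the standard subsystem $B_3$ or $C_3$.

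The same statements hold in Levi subgroups. It follows that $Q$ is generated by the $R_\alpha$, together with the $L$-conjugates of $y$ in case (i). Using the retractions, we see that $Q/Q'$ is the direct sum of the $R_\alpha/R_\alpha'$ and, in case (i), the submodule $M_\omega$ generated by $y$. We put $M_\alpha=R_\alpha/R_\alpha'$, except for $\alpha=\nu$ in case (ii).

Apart from that exception, we claim that an $L$-invariant normal subgroup $Y$ of $R_\alpha$ with $\pi_\alpha(Y)\ne1$ equals $R_\alpha$. This implies that $M_\alpha$ has a simple head through which $\pi_\alpha$ factors. If $R_\alpha$ is the normal closure of $U_\alpha$ in $\tilde U=U\cap L_{J\cup\{\alpha\}}$, the claim follows from Lemma \ref{l:nak}. Otherwise $\alpha=\nu$, and $J$ contains $\mu$ and a second neighbour $\mu'$ of $\mu$. Then $R_\nu/[R_\nu,\tilde U]$ is generated by $x_\nu$ and $y$. It has order $4$, as one sees in $B_2(2)$, and so does not change on passing to the subsystem $\{\mu',\mu,\nu\}$ of type $C_3$. By nilpotency it suffices to treat this subsystem.

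There $R_\nu$ is the space of symmetric tensors in $\FF_2^3\otimes\FF_2^3$, which is spanned by the seven conjugate tensors $v\otimes v$ with $v\neq0$. The subgroup $Y$ contains a non-alternating tensor, that is, a sum of $r$ tensors $v\otimes v$ with linearly independent vectors $v$. If $r=3$, subtracting a suitable conjugate reduces to $r=2$. If $r=2$, then $Y$ contains the sum of any two of the seven tensors. It then contains each of them, since all seven add up to $0$. The claim follows.

In case (ii), the component of $J\cup\{\nu\}$ containing $\nu$ has type $B_m$, with $\nu=e_{m-1}-e_m$ and $\mu=e_m$. The roots of $R_\nu$ are $e_i\pm e_m$, $e_i$ and $e_i+e_j$, with $i,j<m$. Those of the last kind give $R_\nu'$. The $x_{e_i}$ are central in $R_\nu$, and span a submodule $M_\omega$ of $R_\nu/R_\nu'$ containing the image of $y$. For $\SL_{m-1}(2)\times\SL_2(2)$ this submodule is the natural module of the first factor, and the quotient is the tensor product of the two natural modules. The normal subgroup of order $3$ in the second factor splits the extension. We let $M_\nu$ be the complement.

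In case (i), the root subgroups of shape $\mu+\nu$ generate a natural module for the component of $J$ next to $\mu$ (a trivial module if there is none), unless $G=F_4(2)$ and $J=\{\alpha_1,\alpha_4\}$. In that case the roots of this shape are $0110$, $0111$, $1110$, $1111$. The only further terms arising in their commutators with root elements of $L$ are $x_{1220}=[x_{0100},x_{1120}]$ and $x_{1222}=[x_{0100},x_{1122}]$, which lie in $Q'$. So $M_\omega$ is a quotient of the tensor product of the natural modules for the two factors $\SL_2(2)$ of $L$. In both cases $y\notin Q'$, as one sees in $B_2(2)$. This proves (1) and (3).

For (2) we use the theorem of Curtis and Richen \cite{Curtis}, \cite{Richen}. An irreducible $\overline\FF_pL$-module has a unique line fixed by $U\cap L$, and is determined by the stabilizer of this line and the character of $H$ on it. By Galois descent, the fixed space of $U\cap L$ in a simple $\FF_pL$-module is a simple $H$-module with the same endomorphism field. Together with its stabilizer it determines the module. In the dual of $V_\alpha$ this space consists of the functionals factoring through $\pi_\alpha$, and its stabilizer is the parabolic subgroup of $L$ of type $J\setminus J_\alpha$. By the descriptions of $M_\omega$, the stabilizer for $\omega$ has type $J\setminus J_\omega$. This gives (2).

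Finally, let $\alpha$ be as in (4). Then $J_\alpha$ is empty or is a single node. Inspection of the diagram shows that the component of $J\cup\{\alpha\}$ containing $\alpha$ is either of type $A$ with $\alpha$ at an end, or of type $B_2$. In the first case $R_\alpha$ is a simple module. The second occurs only in case (ii), where $R_\alpha$ is abelian of order $8$, and for the stated triple, where $R_\alpha$ is extraspecial of order $27$. In both instances $M_\alpha$ is a natural module.
\end{proof}

Call a submodule of $V$ \emph{full} if it projects non-trivially to $V_\alpha$ for each $\alpha\in K$. There is no condition at $\omega$. By Lemma \ref{l:head}, a submodule of $V$ amounts to a choice, for each equivalence class $C\subseteq I$, of a subspace of $\FF_r^{\,C}$, where $r=|U_i|$ for $i\in C$. It is full if and only if no coordinate indexed by $K$ vanishes identically.

In two situations we need a $P$-invariant subgroup $N_0$ of index $2$ in $D$.

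\begin{ex}\label{ex:D}
Let $G=D_n(2)$ or $E_n(2)$. Suppose that the branch node $\delta$ lies in $J$, and that its neighbours $\alpha,\beta,\gamma$ lie in $K$ and satisfy $J_\alpha=J_\beta=J_\gamma=\{\delta\}$. The \emph{level} of a root is the sum of its coefficients at $K$. By \cite{ABS}, the lower central series of $Q$ is the filtration by level, and each factor is a direct sum of simple modules, one for each shape. In particular $D=Q'$. Each of the roots $\delta+\alpha+\beta$, $\delta+\alpha+\gamma$, $\delta+\beta+\gamma$ is the only root of its shape. Let $N_0$ consist of the elements of $D$ whose coordinates at these three roots have sum $0$.

The image of $Z(Q/N_0)$ in $V$ is the sum $V_0$ of the diagonal submodule of $V_\alpha\oplus V_\beta\oplus V_\gamma$ and all the other $V_\varepsilon$. The latter lift to the images of the $R_\varepsilon$. The diagonal lifts as well, since the normal subgroup of order $3$ of $L$ belonging to $\delta$ has no fixed points on it. So $Z(Q/N_0)\cong V_0\oplus\FF_2$ as an $L$-module, the second summand being $D/N_0$.
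\end{ex}

\begin{ex}\label{ex:F}
Let $G=F_4(2)$ and $J=\emptyset$, so that $D=U'$ and $V\cong\FF_2^5$. Let $u,v$ be involutions generating a dihedral group of order $8$. Define
\[
x_{0001}\mapsto u,\qquad x_{0110},\,x_{0120}\mapsto v,\qquad x_{0111},\,x_{0122}\mapsto[u,v],
\]
and send all other positive root elements to $1$. This respects the commutator relations, which need only be checked in the subsystem $C_3$. So it defines a homomorphism $\varphi$ on $U$. Let $\varphi'$ be its composite with the graph automorphism, and put $N_0=\{g\in U'\mid\varphi(g)=\varphi'(g)\}$.

Among the generators $x_{\alpha_1},\dots,x_{\alpha_4},y$, the only pairs that do not commute modulo $N_0$ are $\{x_{\alpha_1},y\}$ and $\{x_{\alpha_4},y\}$. So again $Z(U/N_0)\cong V_0\oplus\FF_2$, where $V_0$ is spanned by the images of the involutions $x_{\alpha_1}x_{\alpha_4}$, $x_{\alpha_2}$, $x_{\alpha_3}$.
\end{ex}

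\begin{thm}\label{t:small}
Let $G\in\cE$ be different from $G_2(2)$, $G_2(3)$ and ${}^2F_4(2)$. The weakly closed subgroups of $U$ with normalizer $P_J$ are precisely the following:
\begin{enumerate}
\item the preimages in $Q$ of the full submodules of $V$;
\item in the situations of Examples \ref{ex:D} and \ref{ex:F}, the preimages in $Q$ of the subgroups
\[
\{(v,f(v))\mid v\in Y\}\le V_0\oplus\FF_2=Z(Q/N_0),
\]
where $Y\le V_0$ is a full submodule and $f\colon Y\to\FF_2$ is an $L$-homomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemmas \ref{l:crit} and \ref{l:head}(1), we must find the $P$-invariant subgroups $X\le Q$ whose image $Y$ in $V$ is full. All the listed groups qualify, and (1) lists those containing $D$. So assume that $D\not\le X$. Choose a maximal proper $P$-invariant subgroup $N$ of $D$ containing $X\cap D$. Then $S=D/N$ is a simple module and is central in $Q/N$. Let $K_0$ be the set of $\alpha\in K$ that are equivalent to no other element of $I$. As $Y$ is full, $V_\alpha\le Y$ for all $\alpha\in K_0$.

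\smallskip
\emph{Step 1: $Q/N$ is not abelian.}
Put $M=Q/Q'$ and $M_0=\bigoplus_{\alpha\in K_0}M_\alpha$. By Lemma \ref{l:head}, $D/Q'=\rad M=\rad M_0$. The image $\bar X$ of $X$ in $M$ maps onto the head of $M_0$, and hence onto $M_0$. So $\rad\bar X$ projects onto $\rad M_0$. As $\rad\bar X\le\rad M\le M_0$, we get $\rad M\le\bar X$. Thus $D=(X\cap D)Q'$, and $Q'\not\le N$.

\smallskip
Commutation therefore induces a non-zero $L$-equivariant alternating map $b\colon V\times V\to S$. Since $[X,Q]\le X\cap D$, we have $b(Y,V)=0$. Let $\Gamma$ be the graph on $I$, possibly with loops, in which $i$ and $j$ are joined if $b(V_i,V_j)\ne0$. Fullness of $Y$ gives:
\begin{equation}\label{e:leaf}
\text{no vertex has an element of $K$ as its only neighbour.}
\end{equation}
The vertices in $K_0$ are isolated. By Lemma \ref{l:head}(4), a loop at a vertex in $K$ could only occur at $\alpha_3$, with $G=B_3(3)$ and $K=\{\alpha_1,\alpha_3\}$. This is excluded by applying \eqref{e:leaf} first to $\alpha_1$ and then to $\alpha_3$. Also, distinct $\alpha,\beta\in K$ can only be joined if all nodes between them in the Dynkin diagram lie in $J$, for otherwise $R_\alpha$ and $R_\beta$ commute.

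\smallskip
\emph{Step 2: if $\omega$ lies on an edge, then we are in Example \ref{ex:F} and $N=N_0$.}
The module $V_\omega$ is generated by the image of $y$. We first show that $\omega$ is not joined to $\mu$, $\nu$ or itself. In case (ii) this holds since $y\in Z(R_\nu)$. In case (i), $y$ centralizes $R_\nu$, and the element $x_{2\mu+\nu}\in yQ'$ centralizes $R_\mu$. The root subgroups of shape $\mu+\nu$ commute with each other, unless $G=F_4(2)$ and $J=\{\alpha_1,\alpha_4\}$. In that case their only non-trivial commutator is $x_{1221}$. Now $x_{1121}=[x_{0011},x_{1110}]$ and $x_{1220}$ lie in $Q'$, and
\[
[x_{0100},x_{1121}]=x_{1221}x_{2342},\qquad[x_{1122},x_{1220}]=x_{2342}.
\]
So $x_{1221}\in[Q',Q]\le N$, and there is no loop at $\omega$.

The only remaining candidates for neighbours of $\omega$ are the nodes of $K\setminus\{\mu,\nu\}$ nearest to the double bond on either side. By \eqref{e:leaf} there must be two. So $G=F_4(2)$, the vertex $\omega$ is joined to $\alpha_1$ and $\alpha_4$, and $J\subseteq\{\mu\}$. If $J=\{\mu\}$, then $V_\omega$ and $V_{\alpha_1}$ are trivial while $V_{\alpha_4}$ is not. But the two edges give $V_{\alpha_1}\cong S\cong V_{\alpha_4}$. Hence $J=\emptyset$ and $|S|=2$.

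Now $\Gamma$ is a subgraph of the pentagon $\omega,\alpha_1,\alpha_2,\alpha_3,\alpha_4$. By \eqref{e:leaf} at $\alpha_2$ and $\alpha_3$, it contains all or none of the three edges avoiding $\omega$. If it contains all, the radical of $b$ is spanned by the image of $g=x_{\alpha_1}x_{\alpha_2}x_{\alpha_3}x_{\alpha_4}y$, so $X$ meets $gD$. Modulo $N$, the square of any element of $gD$ is the product of the five non-trivial commutators. So it lies in $D\setminus N$, contradicting $X\cap D\le N$. Thus $b$ is the form found in Example \ref{ex:F}. Since $D=Q'$, the form determines $N$, and $N=N_0$.

\smallskip
\emph{Step 3: otherwise we are in Example \ref{ex:D} and $N=N_0$.}
All edges now join distinct elements of $K$. By \eqref{e:leaf}, $\Gamma$ has no vertex of degree $1$. The only possible cycle is a triangle $\alpha,\beta,\gamma$, formed by three neighbours of a component of $J$ which contains a branch node $\delta$. So the edges of $\Gamma$ are exactly those of this triangle.

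If $v\in Y$ has $v_\alpha=0$, then $b(v_\beta,V_\gamma)=0$, and so $v_\beta=0$ as $V_\beta$ is simple. By symmetry the projections of $Y$ to $V_\alpha$, $V_\beta$, $V_\gamma$ have the same kernel. Hence $\alpha\sim\beta\sim\gamma$. The common set $J_\alpha$ is non-empty, so it is $\{\delta\}$. Identify the three modules with the natural module of the group $\SL_2(k)$ belonging to $\delta$, in such a way that $Y$ projects onto the diagonal. Here $k$ is $\FF_2$ or $\FF_3$. This group $\SL_2(k)$ centralizes $[R_\alpha,R_\beta]=U_{\delta+\alpha+\beta}$. So on $V_\alpha\times V_\beta$ we have $b(v,w)=\det(v,w)\,c_{\alpha\beta}$ with $0\neq c_{\alpha\beta}\in S$, and similarly for the other pairs. As $b$ is alternating, $c_{\alpha\beta}=c_{\beta\alpha}$. From $b(Y,V)=0$ we get
\[
c_{\alpha\beta}+c_{\alpha\gamma}=c_{\alpha\beta}+c_{\beta\gamma}=c_{\alpha\gamma}+c_{\beta\gamma}=0 .
\]
So $k=\FF_2$ and the three elements coincide. We are in Example \ref{ex:D}, and again $b$ shows that $N=N_0$.

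\smallskip
\emph{Step 4: $X\cap D=N_0$.}
In both situations $D/[D,Q]$ is a semisimple module, and $N_0$ is the only possible choice of $N$. Hence $N_0=(X\cap D)[D,Q]$.

We claim that $Q$ is generated by subgroups each of which centralizes some element of $D\setminus N_0$. In Example \ref{ex:D}, $R_\alpha$ centralizes $x_{\delta+\alpha+\beta}$, and $R_\varepsilon$ centralizes $x_{\delta+\beta+\gamma}$ if $\varepsilon\neq\alpha$ lies on the arm of the diagram containing $\alpha$. The other arms are similar. In Example \ref{ex:F}, the elements $x_{\alpha_2}$, $x_{\alpha_4}$, $y$ centralize $x_{0111}$, and $x_{\alpha_1}$, $x_{\alpha_3}$ centralize $x_{1120}$. This proves the claim. As $|D:N_0|=2$, it follows that $[D,Q]=[N_0,Q]$. So $N_0=(X\cap D)[N_0,Q]$, and $N_0=X\cap D$ by nilpotency.

Thus $X/N_0$ is a submodule of $Z(Q/N_0)$ meeting $D/N_0$ trivially, and $X$ is as in (2).
\end{proof}

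\begin{ex}
For $G=A_n(2)$ the weakly closed subgroups with normalizer $B$ correspond to the subspaces of $\FF_2^n$ lying in no coordinate hyperplane. The line spanned by $(1,\dots,1)$ gives \cite[Ex.\ 2.5]{GR}. For $F_4(2)$ the space $V_0$ has $1$, $4$ and $1$ full subspaces of dimension $1$, $2$ and $3$. So Theorem \ref{t:small}(2) yields $2+16+8=26$ subgroups with normalizer $B$ which do not contain $U'$.
\end{ex}

\section{The Remaining Groups of Rank Two}

Let $e,f$ be a basis of the natural module for $\SL_2(2)$, and let $\Theta$ be the tensor square of this module. It is the direct sum of a natural module and a uniserial module with two trivial factors, so it has six submodules. The coordinate at $f\otimes f$ vanishes only on the submodules $0$ and $\langle e\otimes f+f\otimes e\rangle$. The other four are those of dimension at least $2$.

\begin{prop}\label{p:three}
Let $\Pi=\{\alpha,\beta\}$, where $\alpha$ is short in type $G_2$, and $|U_\alpha|=2$ in ${}^2F_4(2)$.
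\begin{enumerate}
\item The group $G_2(3)$ has five weakly closed subgroups in $U$: the four $Q_J$, and the subgroup $U_\alpha U_\beta U'$ of index $3$ in $U$.
\item The groups $G_2(2)$ and ${}^2F_4(2)$ have $15$ and $25$, respectively. The non-trivial ones are as follows, where $P_J$ is the normalizer.
\begin{itemize}
\item $J=\emptyset$: the subgroups containing $U'$ on which $\pi_\alpha$ and $\pi_\beta$ are non-trivial. There are $8$ and $16$ of these, respectively.
\item $J=\{\beta\}$: the group $Q_J$ and its unique $P_J$-invariant subgroup of index $2$.
\item $J=\{\alpha\}$: the preimages of the four submodules of dimension at least $2$ in a section isomorphic to $\Theta$. This section is $Q_J/Z(Q_J)$ for $G_2(2)$, and $R/E$ from \eqref{e:RE} for ${}^2F_4(2)$. For ${}^2F_4(2)$ we also have $Q_J$ and its unique $P_J$-invariant subgroup of index $2$.
\end{itemize}
\end{enumerate}
\end{prop}

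\begin{proof}
By Lemma \ref{l:crit} we must find the normal subgroups $X\le Q=Q_J$ of $P_J$ with $\pi_\gamma(X)\ne1$ for all $\gamma\in K$. In type $G_2$ write $x_{ij}=x_{i\alpha+j\beta}(1)$.

\smallskip
\emph{The group $G_2(3)$.} The non-trivial commutators are
\begin{gather*}
[x_{10},x_{01}]\in x_{11}^{\pm1}x_{31}^{\pm1}\langle x_{21},x_{32}\rangle,\\
[x_{10},x_{11}]=x_{21}^{\pm1},\qquad[x_{01},x_{31}]=x_{32}^{\pm1}.
\end{gather*}
So $U/U'$ has order $27$, and affords the three distinct characters $\alpha$, $\beta$, $\alpha+\beta$ of $H$. If $J=\emptyset$, then $X$ therefore contains elements $g\in x_{10}U'$ and $g'\in x_{01}U'$. The elements $[g,x_{11}]$, $[g',x_{31}]$, $[g,g']$ generate $U'$, so $X\geq U_\alpha U_\beta U'$. If $J=\{\beta\}$, then $Q/Q'=Q/\langle x_{21}\rangle$ has two composition factors of dimension $2$, and has the submodule $\langle x_{31},x_{32}\rangle\le\ker\pi_\alpha$. It is not semisimple, since $x_{01}$ has a Jordan block of size $3$ on it. Hence $X=Q$. The case $J=\{\alpha\}$ follows by the graph automorphism.

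\smallskip
\emph{The group $G_2(2)$.} Put $Z=\langle x_{32}\rangle$ and $A=\langle x_{31},x_{32}\rangle$. The non-trivial commutators are
\begin{gather*}
[x_{10},x_{01}]\in x_{11}x_{21}x_{31}Z,\qquad [x_{10},x_{11}],\ [x_{10},x_{21}]\in x_{31}Z,\\
[x_{11},x_{21}]=[x_{01},x_{31}]=x_{32}.
\end{gather*}
If $g\in X$ has $\pi_\alpha(g)\ne1$, then $[g,x_{21}]\in x_{31}Z$, and so $A\le X$. Also $[g,x_{01}]\in x_{11}x_{21}A$, so $U'\le X$. As $U/U'\cong\FF_2^3$, there are $16-5-5+2=8$ choices for $J=\emptyset$. For $J=\{\beta\}$ the module $Q/A$ is the sum of a natural module and the trivial module $\langle x_{21}\rangle$, which gives two choices. For $J=\{\alpha\}$ the group $Q$ is extraspecial with centre $Z$, so $Z\le X$. Here $Q/Z\cong\Theta$, with $x_{01},x_{11},x_{21},x_{31}$ corresponding to $f\otimes f$, $f\otimes e$, $e\otimes f$, $e\otimes e$. This gives four choices.

\smallskip
\emph{The group ${}^2F_4(2)$.} We use the notation of \eqref{e:RE}, with $U_1=U_\alpha$ and $U_8=U_\beta$. Write $x_i=x_i(1)$ and $y_i=y_i(1)$, so that $y_i^2=x_i$ for even $i$. The reflections $s_\alpha$ and $s_\beta$ act on the indices by $i\mapsto10-i$ and $i\mapsto8-i$. Put $F=\langle x_4,x_5,x_6\rangle$ and $A=\langle x_2,x_3\rangle F$. By \cite[(16.9)]{TW} the pairs of generators which do not commute are the following:
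\begin{gather*}
[x_1,y_4]=x_2,\qquad [y_{i-1},y_{i+1}]=x_i\quad(i=3,5,7),\\
[x_1,x_6]=[y_2,x_5]=[x_2,x_7]=[x_3,y_6]=x_4,\\
[x_3,x_8]=[y_4,x_7]=[x_5,y_8]=x_6,\\
[x_1,x_7]=x_3x_5,\qquad[x_2,x_8]=[x_3,y_8^{-1}]=x_4x_5x_6,\qquad[y_2,x_7]\in F,\\
[x_1,y_6]\in x_2x_3F,\qquad[x_2,y_8]\in x_3F,\qquad[y_2,x_8]\in x_7F,\\
[y_2,y_8]\in y_4y_6E,\qquad[x_1,x_8]\in x_2y_4y_6E,\qquad[x_1,y_8^{-1}]\in y_2y_4E.
\end{gather*}
In particular $F$, $E$ and $A$ are normal in $U$.

If $\pi_\beta(X)\ne1$, then $E\le X$. To see this, take $g\in X$ with $\pi_\beta(g)=x_8$. Then $[g,x_3]\in x_6\langle x_4\rangle$, and commuting with $x_1$ shows that $x_4,x_6\in X$. Next, $[g,x_2]\in x_5\langle x_4,x_6\rangle$, so $F\le X$. Finally $[g,y_2]\in x_7\langle x_3\rangle F$, and commuting with $x_1$ gives $x_3,x_7\in X$.

If $\pi_\alpha(X)\ne1$, then $A\le X$. Indeed, for $g\in X$ with $\pi_\alpha(g)=x_1$ we have $[g,x_6]=x_4$ and $[g,y_4]\in x_2\langle x_3\rangle F$. Repeated commutation of the latter element with $y_8$ yields elements of $x_3F$, of $x_5\langle x_4,x_6\rangle$ and of $x_6\langle x_4\rangle$.

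Let $J=\emptyset$, and take $g$ as in the last paragraph. Modulo $AE\le X$ we have $[g,y_8^{-1}]\in y_2y_4\langle y_4y_6\rangle$, and a further commutator with $y_8$ gives $y_4y_6$. So $X$ contains $U'=AE\langle y_2y_4,y_4y_6\rangle$. The quotient $U/U'=\langle x_1\rangle\times\langle y_4\rangle\times\langle y_8\rangle$ is abelian of type $(2,2,4)$ and has $27$ subgroups. Of these, $8$ lie in $\ker\pi_\alpha$, $5$ in $\ker\pi_\beta$, and $2$ in both. This leaves $16$.

Let $J=\{\beta\}$, so that $L_J$ is a Frobenius group of order $20$ and $A\le X$. The group $Q/A$ is elementary abelian of order $32$, with the trivial submodule $\langle y_4\rangle$. The involution $x_8$ fixes $x_7$, whereas the involution $s_\beta$ interchanges $x_1$ and $x_7$. So $O_5(L_J)$ acts non-trivially, hence irreducibly, on $Q/A\langle y_4\rangle$. Thus $Q/A$ is the sum of $\langle y_4\rangle$ and a simple module of dimension $4$, and there are two choices for $X$.

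Let $J=\{\alpha\}$, so that $L_J\cong\SL_2(2)$ and $E\le X$. The group $R/E$ is central in $Q/E$. It is isomorphic to $\Theta$, with $x_8,y_6,y_4,x_2$ corresponding to $f\otimes f$, $f\otimes e$, $e\otimes f$, $e\otimes e$. This gives four choices with $X\le R$. Otherwise $X$ covers the natural module $Q/R=\langle y_2,y_8\rangle$. Taking squares and commutators, we find that $X$ contains $E\langle x_2,x_8,y_4y_6\rangle$. The quotient of $Q$ by this subgroup is the sum of a natural and a trivial module, which gives two more choices.
\end{proof}

This completes the classification. We can now say exactly when the conclusion of \cite[Thms.\ 2.3, 3.9]{GR} holds.

\begin{cor}\label{c:exact}
Every weakly closed subgroup of $U$ is the unipotent radical of a parabolic subgroup if and only if all of the following hold:
\begin{enumerate}
\item $G\notin\cE$;
\item $G$ is not a Suzuki or Ree group, and its relative root system is reduced;
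\item if $k$ is imperfect of characteristic $2$, then $\bG$ is neither of type $C_n$ $(n\ge1)$ nor non-split of type $B_n$.
\end{enumerate}
\end{cor}

\begin{proof}
Each $G\in\cE$ has a weakly closed subgroup other than $U$ with normalizer $B$. This follows from Proposition \ref{p:three}, or from Lemma \ref{l:disjoint} and Theorem \ref{t:small} with $J=\emptyset$. For $G\notin\cE$, Theorem \ref{t:main} shows that the property holds if and only if $\cL_\alpha=\{1,U_\alpha\}$ for all $\alpha$. Now apply Proposition \ref{p:root}, recalling that groups of type $B_n$ or $C_n$ over a perfect field of characteristic $2$ are split.
\end{proof}

\begin{rem}
The groups $C_n(3)$ for $n\geq2$, $B_n(3)$ for $n\ge5$, and $F_4(3)$ violate $(\dag)$ but satisfy the conditions of Corollary \ref{c:exact}. So they must be excepted from the remark following \cite[Ex.\ 2.5]{GR}, according to which further weakly closed subgroups exist whenever $(\dag)$ fails.
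\end{rem}

\end{document}
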